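\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\qed}{\hfill $\Box$\medskip}
\newcommand{\pf}{\noindent {\bf Proof.} }
\newcommand{\E}{\mathbb{E}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{Stability of rainbow matchings over the whole range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that there is an absolute constant $n_0$ with the following property. Let $k\ge2$, $t\ge1$ and $n\ge\max\{n_0,k(t+1)\}$. If each of $F_1,\ldots,F_{t+1}\subseteq\binom{[n]}k$ has more than
\[
\max\left\{\binom{k(t+1)-1}{k},\ \binom nk-\binom{n-t}k-\binom{n-t-k}{k-1}+1\right\}
\]
edges, then these families admit a rainbow matching or have a common vertex cover of size $t$. The bound is sharp. This settles a conjecture of Lu, Wang and Yu, and with it the stability conjecture of Frankl and Kupavskii, for all but finitely many triples $(n,k,t)$. It also extends the non-uniform theorem of Lu, Wang and Yu from $t>t_0(k)$ and $n>2k(t+1)$ to every $t$ and $n\ge\max\{n_0,(k+3/5)(t+1)\}$. The proof builds on a recent approximate stability theorem of Ling.
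\end{abstract}

\section{Introduction}

We write $[n]=\{1,\ldots,n\}$ and $[a,b]=\{a,\ldots,b\}$. A \emph{$k$-graph} on a set $V$ is a family $F\subseteq\binom Vk$, whose members are called \emph{edges}. Its \emph{density} is $|F|/\binom{|V|}k$, and its complement is $\overline F=\binom Vk\setminus F$. For $X\subseteq V$, we let $F[X]=F\cap\binom Xk$, regarded as a $k$-graph on $X$, and $F-X=F[V\setminus X]$. A \emph{cover} of $F$ is a set of vertices meeting every edge.

A \emph{system} is a sequence $F_1,\ldots,F_q$ of hypergraphs on the same vertex set, and its indices are called \emph{colours}. A \emph{rainbow matching} consists of pairwise disjoint edges $e_i\in F_i$, one for each $i\in[q]$. A \emph{common cover} is a set that covers every $F_i$.

For $k\ge2$ and $n\ge k(t+1)$, the following $k$-graphs on $[n]$ have no $t+1$ disjoint edges:
\begin{align*}
\mathcal A_j&=\{e:|e\cap[j(t+1)-1]|\ge j\}\qquad(j\in[k]),\\
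\mathcal H&=\{e:e\cap[t-1]\ne\emptyset\}\cup\{e:t\in e,\ e\cap[t+1,t+k]\ne\emptyset\}\cup\{[t+1,t+k]\}.
\end{align*}
Here $\mathcal A_1$ is a union of $t$ stars and $\mathcal A_k$ is a clique. The sizes of $\mathcal A_1$, $\mathcal A_k$ and $\mathcal H$ are, respectively,
\[
s(n,k,t)=\binom nk-\binom{n-t}k,\qquad c(k,t)=\binom{k(t+1)-1}k,
\]
\[
h(n,k,t)=s(n,k,t)-\binom{n-t-k}{k-1}+1 .
\]
Erd\H os \cite{Er} conjectured that $\mathcal A_1$ or $\mathcal A_k$ is a largest $k$-graph without $t+1$ disjoint edges. The rainbow form of this conjecture is due to Aharoni and Howard \cite{AH} and to Huang, Loh and Sudakov \cite{HLS}; see \cite{KLLM,Ku} for results with $n$ linear in $kt$. Following work on fixed $k$ and large $t$ \cite{CLZ,CSW}, the conjecture of Erd\H os was recently proved for all but finitely many triples $(n,k,t)$ in \cite{IKK} and \cite{Ling}. Ling \cite{Ling} proved the rainbow form as well.

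The stability problem asks how large the families can be when covers of size $t$ are excluded. Lu, Wang and Yu \cite{LWY} proposed the following answer.

\begin{conjecture}\label{conj}
Let $n>kt$. If each of $F_1,\ldots,F_{t+1}\subseteq\binom{[n]}k$ has more than $\max\{|\mathcal A_2|,\ldots,|\mathcal A_k|,|\mathcal H|\}$ edges, then the system admits a rainbow matching or has a common cover of size $t$.
\end{conjecture}

The case $F_1=\cdots=F_{t+1}$ is an earlier conjecture of Frankl and Kupavskii \cite{FK19}. It is the Hilton--Milner theorem \cite{HM} when $t=1$, and it was proved for $n>2k^3t$ in \cite{BDE} and for $n\ge(2+o(1))kt$ in \cite{FK19}. In the rainbow setting, M\"ors \cite{Mo} settled $t=1$. The main theorem of \cite{LWY} gives the conclusion for $t>t_0(k)$ and $n>2k(t+1)$, and allows the $F_i$ to have different uniformities $k_i\le k$. For arbitrary $t$, the range $n\ge2k^3t$ of \cite{LWY} was improved to $n\ge4k^2(t+1)$ by Raeisi \cite{Ra}. Further stability results for uniform hypergraphs appear in the recent preprints \cite{AR,RHM}. To our knowledge these concern fixed $k$ and large $t$, and we claim no priority for that regime.

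Our main result puts no restriction on the relative sizes of $n$, $k$ and $t$, apart from the necessary one.

\begin{theorem}\label{main}
There is an absolute constant $n_0$ such that the following holds for all integers $k\ge2$, $t\ge1$ and $n\ge\max\{n_0,k(t+1)\}$. If $F_i\subseteq\binom{[n]}k$ and
\[
|F_i|>\max\{c(k,t),\,h(n,k,t)\}
\]
for all $i\in[t+1]$, then
\begin{itemize}
\item[(i)] $F_1,\ldots,F_{t+1}$ admit a rainbow matching; or
\item[(ii)] $F_1,\ldots,F_{t+1}$ have a common cover of size $t$.
\end{itemize}
\end{theorem}

Both $\mathcal A_k$ and $\mathcal H$ contain $\binom{[t+k]}k$, which has no cover of size $t$. Hence the bound is sharp for every admissible triple. Conjecture~\ref{conj} is trivial for $k=1$ and vacuous for $n<k(t+1)$, so it holds for all but finitely many triples. For different uniformities we obtain the following strengthening of the main theorem of \cite{LWY}.

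\begin{theorem}\label{nonuniform}
There is an absolute constant $n_0$ such that the following holds. Let $k\ge2$, $t\ge1$, $n\ge n_0$ and $n>k(t+1)$. Suppose that $h(n,k,t)\ge c(k,t)$, which is true whenever $n\ge(k+3/5)(t+1)$. For $i\in[t+1]$, let $1\le k_i\le k$ and let $F_i\subseteq\binom{[n]}{k_i}$ satisfy
\[
|F_i|>\binom n{k_i}-\binom{n-t}{k_i}-\binom{n-t-k}{k_i-1}+\varepsilon_i,
\]
where $\varepsilon_i=1$ if $k_i=k$ and $\varepsilon_i=0$ otherwise. Then $F_1,\ldots,F_{t+1}$ admit a rainbow matching or have a common cover of size $t$.
\end{theorem}

The range is best possible: if $h(n,k,t)<c(k,t)$, then $t+1$ copies of $\mathcal A_k$ violate the conclusion.

We rely on Ling's stability theorem (Theorem~\ref{ling}). It shows that a counterexample to Theorem~\ref{main} is, on average over the colours, within $O\big(\binom{n-t-k}{k-1}\big)$ edges of a copy of $\mathcal A_1$ or $\mathcal A_k$. This error is an unspecified multiple of the gap that we have to determine, and a few colours may be far from both constructions. Our task is to pass from this approximate description to the exact bound.

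In Section 2, we reduce the problem to shifted systems on few vertices. In Section 3, we study how the density of a hypergraph changes when random vertices are deleted. Systems close to $\mathcal A_1$ are treated in Section 4. Systems close to $\mathcal A_k$ are treated in Section 5, where both theorems are then deduced. Section 6 describes what remains open.

\section{Reductions}

We first state the results on matchings that we use. The first combines Theorems 1.2 and 1.3 of \cite{Ling}, written for $t+1$ colours and with a nonnegative term dropped from the left side.

\begin{theorem}[Ling]\label{ling}
There are absolute constants $K$ and $L$ such that the following holds. Let $k,t\ge2$, $k+t\ge K$, $n\ge k(t+1)$ and $M=\max\{s(n,k,t),c(k,t)\}$. If $F_1,\ldots,F_{t+1}\subseteq\binom{[n]}k$ admit no rainbow matching, then $\min_i|F_i|\le M$, and there is a copy $T$ of $\mathcal A_1$ or $\mathcal A_k$ on $[n]$ with
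\[
\frac1{t+1}\sum_{i=1}^{t+1}\min\{M,|F_i\triangle T|\}\le L\big(M-\min_i|F_i|\big).
\]
\end{theorem}

Call a system $F_1,\ldots,F_{t+1}\subseteq\binom{[n]}k$ \emph{bad} if it has no rainbow matching, has no common cover of size $t$, and satisfies $|F_i|>h(n,k,t)$ for all $i$. The next statement is due to M\"ors \cite{Mo} for $t=1$, and is the uniform case of \cite[Corollary 3.4]{LWY} otherwise.

\begin{theorem}[M\"ors; Lu, Wang and Yu]\label{known}
Let $k\ge2$ and $n\ge k(t+1)$. If $t=1$ or $n\ge2k^3t$, then there is no bad system.
\end{theorem}

For $k\ge2$ and $n\ge k(t+1)$ we have $\binom{n-t}k/\binom nk\ge(1-\frac t{n-k+1})^k\ge(1-\frac1k)^k\ge\frac14$. Therefore
\begin{equation}\label{threeq}
s(n,k,t)\le\frac34\binom nk .
\end{equation}
Together with the first assertion of Theorem~\ref{ling}, this gives the following lemma for $m\ge2$. For $m=1$ it follows by a greedy choice.

\begin{lemma}\label{dense}
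Let $q\ge K+3$, $m\ge1$ and $N\ge qm$. Any $q$ $m$-graphs on the same $N$ vertices, each of density greater than $\max\{3/4,\binom{qm-1}m/\binom Nm\}$, admit a rainbow matching.
\end{lemma}

We also need one case of the Kruskal--Katona theorem \cite{Ka,Kr}.

\begin{lemma}\label{KK}
Let $a>b\ge k>r\ge1$. If a $k$-graph has at least $\binom ak+\binom b{k-1}-1$ edges, then at least $\binom ar+\binom b{r-1}$ sets of size $r$ are contained in its edges.
\end{lemma}

\pf The minimum is attained by an initial segment of the colexicographic order. This segment consists of $\binom{[a]}k$ and all but one of the sets $g\cup\{a+1\}$ with $g\in\binom{[b]}{k-1}$. Every $(r-1)$-subset of $[b]$ lies in at least two such sets $g$, so the missing set does not affect the count.\qed

When the parameters are clear, we abbreviate
\[
S=s(n,k,t),\qquad C=c(k,t),\qquad D=\binom{n-t-k}{k-1},\qquad\Lambda=\binom{n-t}{k-1}.
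\]
If $k\ge2$ and $k(t+1)\le n\le(k+1)(t+1)$, then
\begin{equation}\label{basic}
t\Lambda\le S,\qquad C=t\binom{k(t+1)-1}{k-1},\qquad
\frac D\Lambda\le\Big(1-\frac k{n-t}\Big)^{k-1}\le e^{-k/(3t+3)} .
\end{equation}

\begin{lemma}\label{range}
If $k\ge2$, $n\ge(k+3/5)(t+1)$, and $n$ exceeds a suitable absolute constant, then $h(n,k,t)\ge c(k,t)$.
\end{lemma}

\pf The number $h(n,k,t)=|\mathcal H|$ is nondecreasing in $n$, and $h(2k,k,1)=c(k,1)$. So let $t\ge2$. Then $h(n,k,t)\ge\binom{n-1}{k-1}\ge n-1$, which suffices when $k+t$ is bounded. For large $k+t$ it is enough to consider $n=\lceil(k+3/5)(t+1)\rceil$. By convexity,
\[
S=\sum_{j=1}^t\binom{n-j}{k-1}\ge t\binom{n-(t+1)/2}{k-1}\ge\Big(1+\frac1{10k}\Big)^{k-1}C\ge1.05\,C .
\]
By (\ref{basic}), $D/S\le t^{-1}e^{-k/(3t+3)}$, which tends to $0$ as $k+t\to\infty$. Hence $S-D\ge C$.\qed

For $u<v$, the \emph{$(u,v)$-shift} of $F$ replaces $v$ by $u$ in each edge containing $v$ but not $u$, unless the resulting set is already in $F$. We always apply a shift to all colours at once. This preserves their sizes and creates no rainbow matching \cite{HLS}. A system is \emph{shifted} if no shift changes it, and every system becomes shifted after finitely many shifts. A shifted system has no common cover of size $t$ if and only if one of its members contains $\binom{[t+k]}k$.

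Shifting may create a common cover. To deal with this we stop just before it happens, an idea used by Frankl and F\"uredi \cite{FF} and, for matchings, by Frankl and Kupavskii \cite{FK19}. Case 2 below arises only in the rainbow setting.

\begin{lemma}\label{shift}
Let $k,t\ge2$ and $n\ge k(t+1)$. If $F_1,\ldots,F_{t+1}$ is a bad system on $[n]$, then there is a shifted bad system $F_1',\ldots,F_{t+1}'$ on $[n]$ with $|F_i'|\ge|F_i|$ for all $i$.
\end{lemma}

\pf Apply shifts as long as possible. We are done unless, at some stage, the $(u,v)$-shift turns a bad system into one with a common cover $W$ of size $t$. Denote this bad system again by $F_1,\ldots,F_{t+1}$. Every edge avoiding $W$ is moved by the shift. So $u\in W$, $v\notin W$, and $X=W\cup\{v\}$ is a common cover. Put $W'=W\setminus\{u\}$ and $Y=[n]\setminus X$, and for $x\in X$ let
\[
F_i(x)=\Big\{g\in\binom Y{k-1}:g\cup\{x\}\in F_i\Big\}.
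\]
A $k$-graph with more than $h(n,k,t)$ edges and a cover of size $t$ misses at most $D-2$ of the $k$-sets meeting that cover. Also $\binom{|Y|}{k-1}\ge D$. For $w\in W'$ the family $F_i(w)$ is unchanged by the shift, so it is nonempty for every $i$.

\medskip
\noindent\emph{Case 1: for some $j$, both $F_j(u)$ and $F_j(v)$ are nonempty.}
Relabel the vertices so that $X=[t+1]$. Add to every colour all $k$-sets with at least two vertices in $X$. This creates no rainbow matching, since $t+1$ disjoint sets meeting $X$ each meet it exactly once. Now apply shifts with both vertices in $Y$ as long as possible. Afterwards $[t+2,t+k]\in F_j(x)$ for every $x\in X$, and hence $\binom{[t+k]}k\subseteq F_j$. No further shift destroys this inclusion. We therefore reach a shifted bad system.

\medskip
\noindent\emph{Case 2: for every $i$, one of $F_i(u)$ and $F_i(v)$ is empty.}
Then each $F_i$ is covered by $W'\cup\{x_i\}$ for some $x_i\in\{u,v\}$. Both values occur, since there is no common cover of size $t$. Let $z_i$ be the number of non-edges of $F_i$ of the form $g\cup\{w\}$ with $w\in W'$ and $g\subseteq Y$. Choose a colour $a$ with $z_a$ maximum and a colour $b$ with $x_b\ne x_a$. By the count above, there is a set $g\in F_b(x_b)$. The set $Y\setminus g$ has $n-t-k\ge t(k-1)$ vertices, and so it has $D$ subsets of size $k-1$.

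Give the $t$ colours other than $b$ uniformly random disjoint $(k-1)$-subsets of $Y\setminus g$. Add $x_a$ to the set of colour $a$, and distribute $W'$ among the other $t-1$ sets by a random bijection. The expected number of colours that receive a non-edge is at most
\[
\frac{D-2-z_a}D+\sum_{i\ne a,b}\frac{z_i}{(t-1)D}<1 .
\]
So some outcome, together with $g\cup\{x_b\}$, is a rainbow matching. This is a contradiction.\qed

\begin{lemma}\label{restrict}
Let $k,t\ge2$ and $n\ge k(t+1)+2$. The restriction to $[n-1]$ of a shifted bad system on $[n]$ is shifted and bad.
\end{lemma}

\pf Only the sizes need checking. Suppose that $F_i-\{n\}$ has at least $\binom{n-1-t}k+\binom{n-1-t-k}{k-1}-1$ non-edges. By Lemma~\ref{KK}, these contain at least $\binom{n-1-t}{k-1}+\binom{n-1-t-k}{k-2}$ sets $g$ of size $k-1$. As $F_i$ is shifted, each $g\cup\{n\}$ is also a non-edge. Adding the two counts gives $|\overline{F_i}|\ge\binom{n-t}k+D-1$, contrary to $|F_i|>h(n,k,t)$.\qed

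A \emph{critical sequence} is an infinite sequence of shifted bad systems with
\[
k,t\ge2,\quad k+t\to\infty,\quad k(t+1)\le n\le\lceil(k+3/5)(t+1)\rceil,\quad\min_i|F_i|>C .
\]
We shall show that there is no such sequence. All asymptotic notation refers to the sequence and has absolute implied constants. We discard finitely many terms whenever needed.

We collect some properties of a critical sequence. Theorem~\ref{ling} gives $C<S$. If $n=k(t+1)$, then $S\le t\binom{n-1}{k-1}=C$, so $n>k(t+1)$. Moreover, $C/\binom nk\ge1-\frac{n-k(t+1)+1}{t+1}$. Comparing with (\ref{threeq}), we obtain
\begin{equation}\label{slack}
n-k(t+1)\ge\max\{1,(t-3)/4\}.
\end{equation}
In the other direction,
\begin{equation}\label{rho}
\binom nk\Big/C\le\Big(1+\frac{n-k(t+1)+1}{kt}\Big)^k\le e^{(n-k(t+1)+1)/t}\le e^2 .
\end{equation}
In Theorem~\ref{ling} we have $M=S$ and $M-\min_i|F_i|<D$, while $|F_i\triangle T|\le e^2M$ by (\ref{rho}). Hence
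\begin{equation}\label{close}
\sum_{i=1}^{t+1}|F_i\triangle T|=O(tD).
\end{equation}
Since the $F_i$ are shifted, replacing a vertex of the set defining $T$ by a smaller vertex outside that set does not decrease any $|F_i\cap T|$. Thus (\ref{close}) holds with $T=\mathcal A_1$ or $T=\mathcal A_k$. Passing to a subsequence, we may assume that the same alternative holds throughout.

Finally, we note that
\begin{equation}\label{larget}
\text{if }\Lambda/D\le n^{O(1)},\text{ then }k<t^2,\text{ and hence }t\to\infty\text{ and }n=t^{O(1)}.
\end{equation}
Indeed, (\ref{basic}) gives $k=O(t\log(kt))$. If $k\ge t^2$, this yields $\sqrt k=O(\log k)$, so $k+t$ is bounded.

\section{Deleting random vertices}

Let $G$ be an $m$-graph on a set $V$ of $N$ vertices. Let $v_1,\ldots,v_x$ be a uniformly random sequence of distinct vertices, where $x+m<N$. Put $V_j=V\setminus\{v_1,\ldots,v_j\}$ and $N_j=N-j$, and let $\mu_j$ be the density of $G[V_j]$. For $v\in V_j$, let $\lambda_j(v)$ be the degree of $v$ in $G[V_j]$ divided by $\binom{N_j-1}{m-1}$. The average of $\lambda_j$ over $V_j$ is $\mu_j$, and
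\begin{equation}\label{step}
\mu_{j+1}-\mu_j=\frac m{N_j-m}\big(\mu_j-\lambda_j(v_{j+1})\big).
\end{equation}
Thus $(\mu_j)$ is a martingale.

Our first lemma rests on a small-set expansion estimate, of the kind usually derived from hypercontractivity. We give a direct proof, with a constant independent of all parameters. Put $\kappa=e^{-16}$.

\begin{lemma}\label{sparse}
Let $t\ge2$, $x,m\ge1$ and $|V|=N\ge\max\{32,2x,x+tm\}$. Let $P\subseteq\binom Vx$ have density $\alpha$, and let $G_1,\ldots,G_t\subseteq\binom Vm$ have densities at most $\mu$. If $P,\overline{G_1},\ldots,\overline{G_t}$ admit no rainbow matching, then $\alpha\le t^3\mu^{1+\kappa}$.
\end{lemma}

\pf We first show that, for any $m$-graph $G$ on $V$,
\begin{equation}\label{hyper}
\E\,\mu_x^2\le\mu_0^{1+\kappa}.
\end{equation}
Fix $j<x$ and condition on $v_1,\ldots,v_j$, with $\mu_j>0$. Note that $N_j\ge\max\{2m,N/2\}$. For $v\in V_j$, let $a_v$ be the proportion of edges of $G[V_j]$ containing $v$, minus $m/N_j$. Then $\sum_va_v=0$ and $|a_v|\le1$. Put $z=\sum_va_v^2$.

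The average of $\sum_{v\in g}a_v$ over the edges $g$ of $G[V_j]$ equals $z$. Jensen's inequality, Maclaurin's inequality, and the bound $e^a\le1+a+a^2$ for $|a|\le1$ give
\[
\mu_je^z\le\binom{N_j}m^{-1}\sum_{g\in\binom{V_j}m}\prod_{v\in g}e^{a_v}
\le\Big(\frac1{N_j}\sum_ve^{a_v}\Big)^m\le\Big(1+\frac z{N_j}\Big)^m\le e^{z/2}.
\]
So $z\le2\ln(1/\mu_j)$.

We have $\mu_{j+1}=\mu_j(1+u)$, where $u=-a_{v_{j+1}}N_j/(N_j-m)$ has mean zero and second moment at most $4z/N_j$. For $1\le q\le2$ and $u\ge-1$, convexity in $q$ gives $(1+u)^q\le1+qu+(q-1)u^2$. Therefore
\[
\E[\mu_{j+1}^q\mid v_1,\ldots,v_j]\le\mu_j^q\Big(1+\frac{8(q-1)}{N_j}\ln\frac1{\mu_j}\Big)\le\mu_j^{\,1+(q-1)(1-8/N_j)} .
\]
The resulting inequality is trivial when $\mu_j=0$. Iterating backwards from $q=2$ proves (\ref{hyper}), because $\prod_{j<x}(1-8/N_j)\ge(1-16/N)^{N/2}\ge\kappa$.

Now let $X\in P$, and choose $t$ uniformly random disjoint $m$-subsets of $V\setminus X$. For some $i$, the $i$th of them belongs to $G_i$. Hence some $G_i-X$ has density at least $1/t$. By (\ref{hyper}) and Markov's inequality, the proportion of $x$-sets with this property is at most $t\cdot t^2\mu^{1+\kappa}$.\qed

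For larger densities we use Freedman's inequality \cite{Fre}. It states that if a martingale $(Z_j)$ has increments at most $b>0$, then for $u,w>0$ the probability that, at some time, $Z_j-Z_0\ge u$ and the sum of the conditional variances so far is at most $w$, does not exceed
\[
\min\left\{\exp\Big(-\frac{u^2}{2(w+bu)}\Big),\ \Big(\frac{ew}{bu}\Big)^{u/b}\right\}.
\]
Concentration inequalities were applied to the Erd\H os Matching Conjecture and its rainbow form in \cite{FK22,Ku}.

\begin{lemma}\label{conc}
In the setting of (\ref{step}), let $p=m/(N-x-m)$ and $\sigma=x/(N-x)$.
\begin{itemize}
\item[(a)] If $\mu_0\le\mu$ and $0<u\le\mu$, then
\[
\Pr\big[\max_j\mu_j\ge\mu_0+u\big]\le\exp\Big(-\frac{u^2}{4p\mu(\sigma+u)}\Big).
\]
\item[(b)] If $\mu_0,\lambda>0$, then the probability that $\mu_x\le0.03\mu_0$, while $\lambda_j(v)\le\lambda$ for all $j<x$ and $v\in V_j$, is at most
\[
\Big(\frac{6\sigma}\lambda\Big)^{0.97\mu_0/(p\lambda)}+\exp\Big(-\frac{\mu_0}{4p(\sigma+\mu_0)}\Big).
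\]
\end{itemize}
\end{lemma}

\pf Let $y$ be the variance of $\lambda_j(v)$ for a uniform $v\in V_j$. For a uniform $g\in\binom{V_j}m$, put $\ell(g)=\sum_{v\in g}(\lambda_j(v)-\mu_j)$. Then
\[
\E\,\ell^2=my\,\frac{N_j-m}{N_j-1},\qquad\E[\ell\cdot\mathbf 1_G]=my .
\]
By the Cauchy--Schwarz inequality, $y\le\frac{\mu_j(N_j-m)}{m(N_j-1)}$. So the increment in (\ref{step}) has conditional variance at most $p\mu_j/(N-x)$. It also lies between $-p\max_v\lambda_j(v)$ and $p\mu_j$.

For (a), stop when $\mu_j\ge\mu_0+u$, and apply the first bound of Freedman with $b=2p\mu$ and $w=2p\sigma\mu$. For (b), stop when $\mu_j\ge2\mu_0$ or $\max_v\lambda_j(v)>\lambda$. Apply the second bound to $(-\mu_j)$ with $b=p\lambda$, $w=2p\sigma\mu_0$ and $u=0.97\mu_0$. By (a), the last term in (b) bounds the probability that $\mu_j$ reaches $2\mu_0$.\qed

\section{Star case}

In this section we first use two edges avoiding $[t]$ to show that some colour has many such edges. This lets us match a bounded number of colours without damaging the remaining ones.

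\begin{lemma}\label{star}
No critical sequence satisfies (\ref{close}) with $T=\mathcal A_1$.
\end{lemma}

\pf Suppose otherwise. Put $U=[t+1,n]$, $A_i=F_i[U]$ and $B_i=\mathcal A_1\setminus F_i$. Since $|F_i|>h(n,k,t)$,
\begin{equation}\label{BA}
|B_i|\le|A_i|+D-2 .
\end{equation}
Number the colours so that $A:=|A_{t+1}|$ is the largest of the $|A_i|$, and $|B_1|\ge\cdots\ge|B_t|$. We have $A\ge1$, because $[t]$ is not a common cover. For $i,w\in[t]$, define
\[
G_{i,w}=\Big\{g\in\binom U{k-1}:g\cup\{w\}\notin F_i\Big\}.
\]
Then $G_{i,1}\subseteq\cdots\subseteq G_{i,t}$ and $\sum_w|G_{i,w}|\le|B_i|$.

\medskip
\noindent\textbf{Claim 1.} $A\ge D/(tn)$.

\smallskip
For $g\in\binom U{k-1}$, let $b(g)=\frac1t|\{(i,w):g\in G_{i,w}\}|$. By (\ref{BA}), $\sum_gb(g)\le A+D-2$. Let $f\in A_{t+1}$, and let $g_1,\ldots,g_t$ be disjoint $(k-1)$-subsets of $U\setminus f$. Assign the colours in $[t]$ and the vertices in $[t]$ to these sets by two independent random bijections. Some set always yields a non-edge of its colour, and $g_j$ does so with probability $b(g_j)/t$. Hence
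\begin{equation}\label{sumb}
b(g_1)+\cdots+b(g_t)\ge t .
\end{equation}
Averaging over the $g_j$ shows that $b$ has mean at least $1$ on the $D$ sets avoiding $f$. Thus $A\ge2$.

As $F_{t+1}$ is shifted, $A_{t+1}$ contains $Z\cup\{u\}$ and $Z\cup\{v\}$, where $Z=[t+1,t+k-1]$, $u=t+k$ and $v=t+k+1$. Among the $(k-1)$-subsets of $U\setminus Z$, let $b_0$, $b_u$ and $b_v$ be the means of $b$ on those meeting $\{u,v\}$ in $\emptyset$, $\{u\}$ and $\{v\}$, respectively. Put $\ell=n-t-k$. By (\ref{slack}), $\ell-1\ge t(k-1)$. So we may average (\ref{sumb}) over matchings in $U\setminus Z$ that cover neither of $u,v$, or only $u$, or only $v$. This gives
\[
b_0\ge1,\qquad(t-1)b_0+b_u\ge t,\qquad(t-1)b_0+b_v\ge t .
\]
Write $b_0=1+z$ with $z\ge0$, and let $\theta=(k-1)/\ell$. Then
\[
\frac1D\sum_gb(g)\ge(1-\theta)b_0+\theta(b_u+b_v)\ge(1-\theta)(1+z)+2\theta\max\{0,1-(t-1)z\}.
\]
The right side is smallest at $z=0$ or $z=1/(t-1)$, where it equals $1+\theta$ and $1+\frac{1-t\theta}{t-1}$, respectively. Both $\theta$ and $1-t\theta$ are at least $1/\ell$. So $\sum_gb(g)\ge D+D/(tn)$, which proves Claim 1.

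\medskip
\noindent\textbf{Claim 2.} We have $t\to\infty$, and the density $\alpha$ of $A_{t+1}$ is at least $t^{-O(1)}$.

\smallskip
By (\ref{BA}) and Claim 1, $|B_i|\le2tnA$. Since $\Lambda\le\binom{n-t}k\le n\Lambda$, each $G_{i,i}$ has density at most $2tn^2\alpha$. The families $A_{t+1},\overline{G_{1,1}},\ldots,\overline{G_{t,t}}$ admit no rainbow matching. Lemma~\ref{sparse} gives $\alpha\le t^3(2tn^2\alpha)^{1+\kappa}$, and so $\alpha\ge n^{-O(1)}$. By (\ref{close}), $\alpha\Lambda\le A=O(tD)$. Claim 2 now follows from (\ref{larget}).

\medskip
By (\ref{close}), there is an absolute constant $L_1\ge1$ with $\sum_i|B_i|\le L_1t\Lambda$. Let $R=\lceil40L_1\rceil$. For $R<i\le t$, put $G_i=G_{i,i-R}$. Since $|B_i|\le L_1t\Lambda/i$ and the families $G_{i,w}$ increase with $w$, the density of $G_i$ is at most
\[
\frac{L_1t}{i(t+1+R-i)}\le\frac{2L_1}R\le\frac1{20}.
\]
Here we used that both factors in the denominator exceed $R$ and that one of them exceeds $t/2$.

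\medskip
\noindent\textbf{Claim 3.} The colours $1,\ldots,R,t+1$ have a rainbow matching avoiding $[t-R]$ such that, if $X$ is the set of its vertices in $U$, then $G_i-X$ has density at most $1/10$ for all $R<i\le t$.

\smallskip
Suppose first that $k\le t^{1/3}$. Consider the families $F_i-[t-R]$ of these $R+1$ colours. They have $n'=n-t+R\ge2k^3R$ vertices. Each has fewer than $\binom{n-t}k+D-1$ non-edges, and hence more than $h(n',k,R)$ edges. The family of colour $t+1$ contains all $k$-subsets of $[t-R+1,t+k]$, so it has no cover of size $R$. Theorem~\ref{known} gives a rainbow matching. The proportion of $(k-1)$-subsets of $U$ that meet $X$ is at most $(R+1)k^2/(n-t)=o(1)$, so this matching is as required.

Now let $k>t^{1/3}$, and put $\eta=t^{-3/4}$. Call a colour $i\in[R]$ \emph{heavy} if $\overline{G_{i,t}}$ has density at least $\eta$, and \emph{light} otherwise. Let $H_i=\overline{G_{i,t}}$ in the heavy case and $H_i=A_i$ in the light case. We show that, for a uniformly random set $Y\subseteq U$ of any given size between $1$ and $(R+1)k$,
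\begin{equation}\label{survive}
\Pr[H_i-Y\text{ has density less than }t^{-2}]\le\exp(-\Omega(t^{1/12})).
\end{equation}
In the following applications of Lemma~\ref{conc}, both $p$ and $\sigma$ are $O(1/t)$.

If $i$ is heavy, apply part (a) to $G_{i,t}$ with $\mu=1$ and $u=\eta/2$. The density of $H_i$ stays above $\eta/2$, except with probability $\exp(-\Omega(t^{1/4}))$.

If $i$ is light, then $|B_i|\ge(1-\eta)\Lambda$. By (\ref{basic}), $D\le(1-t^{-2/3}/4)\Lambda$. Thus (\ref{BA}) gives $|A_i|\ge t^{-2/3}\Lambda/5$. As $\binom{n-t}k\le2t\Lambda$, the density $\mu_0$ of $A_i$ is at least $t^{-5/3}/10$. By part (a) with $\mu=u=\eta$, the density of $\overline{G_{i,t}}$ stays below $2\eta$ throughout the deletion of $Y$, except with probability $e^{-\Omega(t)}$. Since $F_i$ is shifted, every $(k-1)$-subset of an edge of $A_i$ belongs to $\overline{G_{i,t}}$. Outside the exceptional event, the normalised degrees in $A_i$ therefore satisfy
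\[
\lambda_j(v)\le\frac{2\eta N_j}{N_j-k+1}\le3\eta .
\]
Apply part (b) to $A_i$ with $\lambda=3\eta$. The first term has base $O(t^{-1/4})$ and exponent $\Omega(t^{1/12})$, and the second term is $\exp(-\Omega(t^{1/3}))$. Since $0.03\mu_0>t^{-2}$, this proves (\ref{survive}).

Choose uniformly random disjoint sets $e_0,e_1,\ldots,e_R\subseteq U$, where $|e_0|=k$ and $|e_i|$ is the uniformity of $H_i$. Let $\pi_j$ be the probability that $e_0\in A_{t+1}$ and $e_i\in H_i$ for all $1\le i\le j$. Then $\pi_0=\alpha$. Applying (\ref{survive}) with $Y=e_0\cup\cdots\cup e_{j-1}$, we get
\[
\pi_j\ge t^{-2}\big(\pi_{j-1}-\exp(-\Omega(t^{1/12}))\big).
\]
By Claim 2 and the boundedness of $R$, it follows that $\pi_R\ge t^{-O(1)}$.

Let $X=e_0\cup\cdots\cup e_R$. By Lemma~\ref{conc}(a) with $\mu=u=1/20$, the probability that some $G_i-X$ has density above $1/10$ is at most $te^{-\Omega(t)}<\pi_R$. Fix an outcome counted by $\pi_R$ for which this does not happen. For each heavy colour $i$, add the vertex $t-R+i$ to $e_i$. This gives an edge of $F_i$, because $G_{i,t-R+i}\subseteq G_{i,t}$. Claim 3 is proved.

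\medskip
It remains to match the other $q=t-R$ colours. Put $m=k-1$. By (\ref{slack}),
\[
N:=|U\setminus X|\ge n-t-(R+1)k=qm+n-k(t+1)-R\ge q(m+1/5).
\]
Hence $\binom{qm-1}m/\binom Nm\le(1+\frac1{5m})^{-m}\le5/6$. By Claim 3 and Lemma~\ref{dense}, there are disjoint sets $g_i\in\overline{G_i}-X$ for $R<i\le t$. The edges $g_i\cup\{i-R\}\in F_i$ extend the matching of Claim 3 to all $t+1$ colours, a contradiction.\qed

\section{Clique case}

Near a clique there are no spare vertices. We create some by letting the colours that miss the most edges of the clique use only $k-1$ of its vertices at first.

\begin{lemma}\label{clique}
No critical sequence satisfies (\ref{close}) with $T=\mathcal A_k$.
\end{lemma}

\pf Suppose otherwise. Put $N=k(t+1)-1$ and $Q=[N]$. Let $A_i=F_i\setminus\binom Qk$ and $B_i=\binom Qk\setminus F_i$, and let
\[
P_i=\Big\{g\in\binom Q{k-1}:g\cup\{N+1\}\in F_i\Big\}.
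\]
Denote by $y_i$ and $\beta_i$ the densities of $B_i$ and $P_i$ on $Q$.

If $e\in A_i$, then every $(k-1)$-subset of $Q$ containing $e\cap Q$ belongs to $P_i$, as $F_i$ is shifted. By double counting, for each $j\le k-1$ the $j$-sets of the form $e\cap Q$ with $e\in A_i$ have density at most $\beta_i$ on $Q$. Thus $|A_i|\le\beta_i\big(\binom nk-C\big)$. Since $|F_i|>C$, we have $|B_i|<|A_i|$, and so
\begin{equation}\label{ybeta}
y_i<\beta_i\Big(\binom nk\Big/C-1\Big).
\end{equation}

Let $\beta=\max_i\beta_i>0$. By (\ref{rho}), $y_i\le7\beta$ for all $i$. Apply Lemma~\ref{sparse} to a family $P_j$ of density $\beta$ and to the $t$ families $B_i$ with $i\ne j$. We obtain $\beta\le t^3(7\beta)^{1+\kappa}$, so
\begin{equation}\label{beta}
\beta\ge t^{-O(1)}.
\end{equation}
By (\ref{basic}) and (\ref{close}), $\beta C/t=|P_j|\le|A_j|=O(tD)$. Since $\Lambda\le S\le e^2C$, statement (\ref{larget}) shows that $t\to\infty$. The middle bound in (\ref{rho}) is now at most $e^{3/5+o(1)}<1.83$. Hence (\ref{ybeta}) gives
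\begin{equation}\label{margin}
y_i<0.83\,\beta_i\quad\text{for all }i.
\end{equation}
Also $\sum_iy_i=O(tD/C)=O(1)$, by (\ref{close}) and $tD\le S\le e^2C$.

Let $r$ be the least positive integer such that at most $r$ colours satisfy $y_i>0.9r/t$. If $r\ge2$, then at least $r$ colours satisfy $y_i>0.9(r-1)/t$. It follows that $r=O(\sqrt t)$. We can number the colours so that $y_i\le0.9r/t$ for all $i>r$, and
\begin{itemize}
\item if $r\ge2$, then $\beta_i\ge1.08(r-1)/t$ for all $i\le r$;
\item if $r=1$, then $\beta_1\ge t^{-O(1)}$.
\end{itemize}
For $r\ge2$, put the $r$ largest $y_i$ first and use (\ref{margin}). For $r=1$, put first the colour with $y_i>0.9/t$ if there is one, and a colour with $\beta_i=\beta$ otherwise; then use (\ref{margin}) or (\ref{beta}).

Choose uniformly random disjoint sets $g_1,\ldots,g_r\in\binom Q{k-1}$. Let $\pi_j$ be the probability that $g_i\in P_i$ for all $i\le j$. We claim that
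\begin{equation}\label{pir}
\pi_r\ge e^{-o(t)}.
\end{equation}
This is clear for $r=1$, so let $r\ge2$. For $1\le j<r$, apply Lemma~\ref{conc}(b) with $\lambda=1$ to $P_{j+1}$, deleting $g_1\cup\cdots\cup g_j$. Here $p\le1/(t+1-r)$ and $\sigma\le2r/t$, so $0.97\beta_{j+1}/p\ge1.04(r-1)$. Thus the remaining density exceeds $0.03\beta_{j+1}\ge r/(100t)$, except with probability at most
\[
\varepsilon=(12r/t)^{1.04(r-1)}+e^{-\Omega(t)}.
\]
Since $r=O(\sqrt t)$, we have $\varepsilon\le\frac12\big(\frac r{200t}\big)^{r-1}$. Now $\pi_1\ge\frac r{200t}$ and $\pi_{j+1}\ge(\pi_j-\varepsilon)\frac r{100t}$. By induction, $\pi_j\ge\big(\frac r{200t}\big)^j$ for all $j\le r$, which proves (\ref{pir}).

Let $X=g_1\cup\cdots\cup g_r$. For $i>r$, apply Lemma~\ref{conc}(a) to $B_i$ with $\mu=0.9r/t$ and $u=0.05r/t$. Since $p=O(1/t)$ and $\sigma=O(r/t)$, the probability that $B_i-X$ has density at least $0.95r/t$ is $e^{-\Omega(t)}$. By (\ref{pir}), we can therefore fix $g_i\in P_i$ for $i\le r$ so that $F_i[Q\setminus X]$ has density greater than $1-0.95r/t$ for every $i>r$.

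Put $q=t+1-r$. Then $|Q\setminus X|=kq+r-1$, and
\[
\binom{kq-1}k\Big/\binom{kq+r-1}k\le\Big(1-\frac k{kq+r-1}\Big)^r=1-(1+o(1))\frac rt .
\]
By Lemma~\ref{dense}, the colours $i>r$ have a rainbow matching inside $Q\setminus X$. It leaves $r-1$ vertices of $Q\setminus X$ uncovered. Distribute these vertices and $N+1$ among $g_1,\ldots,g_r$, one to each. As the system is shifted, each $g_i$ becomes an edge of $F_i$. We have found a rainbow matching, a contradiction.\qed

\noindent\textbf{Proof of Theorem~\ref{main}.}
If the theorem is false, there is a sequence of bad systems with $n\to\infty$, $n\ge k(t+1)$ and $\min_i|F_i|>c(k,t)$. By Theorem~\ref{known}, $t\ge2$ and $n<2k^3t$, so $k+t\to\infty$. By Lemma~\ref{shift}, we may assume that the systems are shifted.

Let $n_1=\lceil(k+3/5)(t+1)\rceil$. Whenever $n>n_1$, restrict the system to $[n_1]$. By repeated use of Lemma~\ref{restrict}, it remains bad. Its members then have more than $h(n_1,k,t)\ge c(k,t)$ edges, by Lemma~\ref{range}. We obtain a critical sequence. A subsequence of it satisfies (\ref{close}) with $T=\mathcal A_1$ throughout or with $T=\mathcal A_k$ throughout. This contradicts Lemma~\ref{star} or Lemma~\ref{clique}.\qed

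\noindent\textbf{Proof of Theorem~\ref{nonuniform}.}
The assertion about $n\ge(k+3/5)(t+1)$ is Lemma~\ref{range}. We use the expansion argument of \cite{LWY}. Let $E_i$ consist of all $k$-subsets of $[n]$ containing an edge of $F_i$. We claim that $|E_i|>h(n,k,t)$. This is the hypothesis when $k_i=k$. Suppose that $k_i<k$ and $|E_i|\le h(n,k,t)$. Then $|\overline{E_i}|\ge\binom{n-t}k+\binom{n-t-k}{k-1}-1$, and $n-t-k\ge k$. By Lemma~\ref{KK}, at least $\binom{n-t}{k_i}+\binom{n-t-k}{k_i-1}$ sets of size $k_i$ lie in members of $\overline{E_i}$. None of them belongs to $F_i$, contrary to the hypothesis.

So Theorem~\ref{main} applies to $E_1,\ldots,E_{t+1}$. A rainbow matching of this system yields one of $F_1,\ldots,F_{t+1}$ by passing to subsets. A $t$-set covering $E_i$ also covers $F_i$, because an edge of $F_i$ avoiding it would extend to a $k$-set avoiding it.\qed

\section{Conclusion}

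We have proved Conjecture~\ref{conj} for all $n\ge n_0$, and shown that in this range the families $\mathcal A_2,\ldots,\mathcal A_{k-1}$ can be left out of its statement. The finitely many triples with $n<n_0$ are not settled here. The constant $n_0$ depends on the constants in Theorem~\ref{ling}, and we have not estimated it.

Some lower bound on $n$ is needed in Theorem~\ref{main}. For $(n,k,t)=(10,3,2)$, the family $\mathcal A_2$ has $60$ edges and no cover of size $2$, whereas $c(3,2)=56$ and $h(10,3,2)=55$. A proof of Conjecture~\ref{conj} for every triple would also determine the largest $k$-graph without $t+1$ disjoint edges for all parameters, which remains an open problem.

\end{document}
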